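\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{problem}{Extremal Problem}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The $q$-analogue of the PCC without GRH]{On the $q$-analogue of the pair correlation conjecture\\ without the Generalized Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long averages of the $q$-analogue of Montgomery's function are conjectured to equal $1$. Under the Generalized Riemann Hypothesis, they are known to lie between $0.9858$ and $1.0650$. We prove the lower bound unconditionally, and we raise it to the conjecturally optimal value $1-\varepsilon$ for all lengths of the interval outside a set of bounded logarithmic measure. We also show that the upper bound holds unless the averages grow exponentially with the length.
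\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Pair Correlation Conjecture}
Montgomery \cite{Mo} studied the differences between zeros of $\zeta(s)$ through their Fourier transform $F(\alpha,T)$. Assuming the Riemann Hypothesis (RH), he evaluated it for $|\alpha|<1$, and he conjectured that $F(\alpha,T)\sim1$ for $|\alpha|\ge1$. Goldston \cite{Go} showed that, under RH, the Pair Correlation Conjecture amounts to saying that $F$ has asymptotic mean $1$ on every fixed interval $[b,b+\ell]$ with $b\ge1$. Carneiro, Chandee, Chirre, and Milinovich \cite{CCCM} bounded these means by Fourier optimization.

\subsection{$q$-analogues}
We work with the family of Chandee, Lee, Liu, and Radziwi\l\l\ \cite{CLLR}. Fix a smooth function $W\ge0$ with compact support in $(1,2)$, and a continuous real function $\Phi$ with compact support in $(0,\infty)$, neither identically zero. We require that $\Phi(x)=\Phi(1/x)$, and that the Mellin transform $\widetilde\Phi$ satisfy $0\le\widetilde\Phi(it)\ll|t|^{-2}$ for real $t$.

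Write the non-trivial zeros of $L(s,\chi)$ as $\frac12+i\gamma_\chi$. We do not assume the Generalized Riemann Hypothesis (GRH), so \emph{$\gamma_\chi$ may be complex}. With $*$ restricting the sums to primitive characters, put
\begin{align*}
N_\Phi(Q)&:=\sum_q\frac{W(q/Q)}{\phi(q)}\sums_{\chi\bmod q}\ \sum_{\gamma_\chi}\widetilde\Phi(i\gamma_\chi)^2,\\
F_\Phi(\alpha)=F_\Phi(\alpha,Q)&:=\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\phi(q)}\sums_{\chi\bmod q}\Big|\sum_{\gamma_\chi}\widetilde\Phi(i\gamma_\chi)Q^{i\alpha\gamma_\chi}\Big|^2 .
\end{align*}
Under GRH these are the functions of \cite{CLLR}, where it is proved that $F_\Phi(\alpha)\sim1$ for $1\le\alpha<2$, and conjectured that this persists for $\alpha\ge2$. Keeping $\gamma_\chi$ complex, as was done for $\zeta(s)$ in \cite{BGST}, preserves the arithmetic meaning of $F_\Phi(\alpha)$. By \eqref{eq:explicit} below, it is essentially the mean square of a character sum over the primes of size $Q^\alpha$. Given $b\ge1$, we study
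\[
A(\ell,Q):=\frac1\ell\int_b^{b+\ell}F_\Phi(\alpha,Q)\d\alpha .
\]

\subsection{Bounds via Fourier optimization}
Assuming GRH, Quesada-Herrera \cite[Theorem 1]{QH} proved that
\[
0.982144+o(1)<A(\ell,Q)<1.077542+o(1)
\]
for large fixed $\ell$. Carneiro, Milinovich, and Ramos then sharpened both constants.

\begin{theoremA}[{cf. \cite{CMR}}]
Assume GRH, and let $b\ge1$. If $\ell$ is fixed and large enough, then, as $Q\to\infty$,
\[
0.9858+o(1)<A(\ell,Q)<1.0650+o(1).
\]
\end{theoremA}

\noindent We use the extremal problem behind Theorem A, with one extra sign condition.

\begin{problem}[EP1]
Let $\mathcal A$ be the class of even Schwartz functions $g\ge0$ such that $g(0)=1$, $\widehat g\ge0$ on $[-2,2]$, and $\widehat g\le0$ elsewhere. Find
\[
\mathbf C:=\inf_{g\in\mathcal A}\rho(g),\qquad\text{where}\quad \rho(g):=\widehat g(0)+\int_{-2}^2\widehat g(\alpha)\min\{|\alpha|,1\}\d\alpha .
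\]
\end{problem}

\noindent To prove \cite[Theorem 5]{CGL}, Chirre, Gon\c calves, and de Laat construct an even function $f(x)=(R^2-x^2)p(x)e^{-\pi x^2}$, with $p$ a sum of squares of polynomials, $\widehat f\ge0$, and $f(0)=\widehat f(0)=1$; see \cite[Section 4.1]{CGL}. The function $g$ with $\widehat g(\alpha)=\frac R2f(\frac{R\alpha}2)$ lies in $\mathcal A$, and $\rho(g)$ is their functional $\mathcal L(f)$. Their computation therefore gives
\begin{equation}\label{eq:C}
\mathbf C\le1.0650,\qquad\text{and so}\qquad 1+c_0(\mathbf C-1)>0.98587,
\end{equation}
where $c_0:=\min_x\frac{\sin x}x=-0.2172336\ldots$. For the related problem of simple zeros under GRH, a small further gain was obtained recently by Xu \cite[Proposition 3]{Xu}.

\subsection{Unconditional bounds}
The proofs in \cite{CCCM, CMR, QH} rely on the inequality $g\ge0$ at the differences of zeros, which is lost as soon as one zero leaves the critical line. Our main result needs no hypothesis on the zeros.

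\begin{theorem}\label{thm:main}
Let $b\ge1$. The following statements hold unconditionally.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a constant $K$ such that, for all large $Q$, we have
\[
A(\ell,Q)\ge1-\varepsilon
\]
for every $\ell\ge1$ outside a set $\mathcal E_Q$ with $\int_{\mathcal E_Q}\mathrm{d}\ell/\ell\le K$.
\item[(ii)] There are $\ell_0$ and $Q_0$ such that, for all $\ell\ge\ell_0$ and all $Q\ge Q_0$,
\[
A(\ell,Q)>0.9858 .
\]
\item[(iii)] Either
\[
\limsup_{\ell\to\infty}\ \limsup_{Q\to\infty}A(\ell,Q)\le1.0650,
\]
or there is $\kappa>0$ such that $\limsup_{Q\to\infty}A(\ell,Q)\ge e^{\kappa\ell}$ for all large $\ell$.
\end{enumerate}
\end{theorem}

Part (i) reaches the conjectured constant, and appears to be new even under GRH. Part (ii) removes GRH from the lower bound in Theorem A. In both parts, $\ell$ may grow arbitrarily fast with $Q$. For comparison, the unconditional lower bound of Harper and Soundararajan \cite{HS} for the variance of primes in progressions corresponds to the range $\alpha<2$. Part (iii) replaces GRH, in the upper bound, by a growth condition that is both necessary and sufficient.

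\begin{remark}
We fall short of the full conjecture. We do not show that $\mathcal E_Q$ is free of large $\ell$, and the constants in (ii) and (iii) are those of Theorem A. Nor do we exclude the second alternative in (iii). Doing so would give almost square-root cancellation, in mean square over $X$, in the sums of $\chi(p)\Phi(p/X)\log p/\sqrt p$ for every primitive $\chi$ of large conductor $q$, with $X$ a large power of $q$.
\end{remark}

In Section \ref{sec:sieve} we bound $F_\Phi$ from above on $[-2,2]$ by an elementary argument. By the sign condition in (EP1), an upper bound is all we need. In Section \ref{sec:zeros} we show that a bound for $A(\ell,Q)$ itself pushes the relevant zeros very close to the critical line. Since one may assume $A(\ell,Q)\le1$ when proving a lower bound, this takes the place of GRH. Closeness to the line was used as a hypothesis by Goldston and Suriajaya \cite{GS}; here it is a conclusion. In Section \ref{sec:long} we reduce the problem to finite clusters of zeros and prove Theorem \ref{thm:main}.

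\subsection{Notation}
Let $e(x)=e^{2\pi ix}$ and $\widehat g(z)=\int g(\alpha)e(-\alpha z)\d\alpha$. Throughout, $Q$ is large and $U:=\frac{\log Q}{2\pi}$. Implied constants, and the letter $C$, may depend on $\Phi$, $W$, and $b$. We normalize $\Phi$ by $\int\widetilde\Phi(it)^2\d t=1$, that is, $\int_0^\infty\Phi(x)^2\d x/x=1/2\pi$. We write $\E$ for the mean over primitive $\chi$ with weights $W(q/Q)/\phi(q)$; the total weight is $\mathcal W\asymp Q$. The large sieve \cite[Theorem 7.13]{IK} reads
\begin{equation}\label{eq:LS}
\E\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll(1+N/Q^2)\sum_{n\le N}|a_n|^2 .
\end{equation}
For a function $f$ of $\chi$ and $x\in\R$, put $\langle f\rangle:=U^{-1}\,\E\int_\R f\d x$.

We use the variable $z=x+iy$ given by $s=\frac12-iz/U$, so that $y>0$ means $\re s>\frac12$. The letter $\lambda$ runs over the non-trivial zeros in this variable, with multiplicity, and $\lambda^\circ:=\re\lambda$. They form a multiset invariant under conjugation, and $|\im\lambda|\le U/2$. Put
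\[
h(z):=\widetilde\Phi(iz/U),\qquad w(x):=1+|x|/U,\qquad S(\alpha):=\sum_\lambda h(\lambda)e(-\alpha\lambda).
\]
Then $S(-\alpha)=\overline{S(\alpha)}$ and $w(x')\le w(x)(1+|x-x'|)$. Since $\widetilde\Phi$ has exponential type, the Phragm\'en--Lindel\"of principle and Cauchy's estimate give
\begin{equation}\label{eq:h}
|h(z)|+U|h'(z)|\ll w(x)^{-2}\qquad(|y|\le U).
\end{equation}

\section{The range $|\alpha|\le2$}\label{sec:sieve}

The explicit formula \cite[Theorem 5.12]{IK} gives, uniformly for $X=Q^\alpha\ge1$,
\begin{equation}\label{eq:explicit}
S(\alpha)=\Phi(X)\log Q-\sum_pa_p\chi(p)+O(1),\qquad a_p:=\frac{\log p}{\sqrt p}\,\Phi(p/X).
\end{equation}
The gamma factors and the higher prime powers are absorbed in the $O(1)$. Applied to $\widetilde\Phi^2$, it gives
\begin{equation}\label{eq:count}
\sum_\lambda h(\lambda)^2=U+O(1).
\end{equation}
A factor $1+O(1/U)$ will be harmless, so from now on we take $F_\Phi(\alpha)=U^{-1}\E|S(\alpha)|^2$.

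\begin{lemma}\label{lem:sieve}
We have $\int_{-2}^2F_\Phi\ll1$. For $g\in\mathcal A$, as $Q\to\infty$, we have
\[
\int_{-2}^2\widehat g(\alpha)F_\Phi(\alpha)\d\alpha\le\rho(g)+o(1).
\]
\end{lemma}

\noindent The proof compares the mean square with an integral over minor arcs, in the spirit of \cite{HS}. It exploits the support on primes as Bombieri and Davenport \cite{BD} do.

\begin{proof}
Let $\Phi$ be supported in $[1/B,B]$. By \eqref{eq:explicit}, the integral of $F_\Phi$ over $|\alpha|\le\log B/\log Q$ is $1+o(1)$. By \eqref{eq:LS}, $F_\Phi\ll1$ on the rest of $[-2,2]$. By Fatou's lemma, it is enough to show, for fixed $\alpha\in(0,2)\setminus\{1\}$, that
\begin{equation}\label{eq:goal}
\E\Big|\sum_pa_p\chi(p)\Big|^2\le(\min\{\alpha,1\}+o(1))\,U .
\end{equation}
The prime number theorem gives $\sum a_p^2\sim\alpha U$. Also, $|\sum^*_{\chi\bmod q}\chi(p)\overline\chi(p')|\le\sum_{d\mid(q,p-p')}\phi(d)$, so the terms $p\ne p'$ contribute $\ll XQ^{-1+o(1)}$. This settles the case $\alpha<1$.

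Now let $1<\alpha<2$, so that all our primes exceed $2Q$. Put $E(\theta)=\sum a_pe(p\theta)$ and, for $r\le2Q$,
\[
T(r,\beta)=\sum_{\substack{u\bmod r\\(u,r)=1}}|E(u/r+\beta)|^2,\qquad
V(r,\beta)=\frac r{\phi(r)}\sums_{\chi\bmod r}\Big|\sum_pa_p\chi(p)e(p\beta)\Big|^2 .
\]
The Gauss sum of a character modulo $dk$ with conductor $d$ has modulus $\sqrt d$ if $k$ is squarefree and prime to $d$, and vanishes otherwise. Hence
\begin{equation}\label{eq:TV}
T(r,\beta)=\sum_{\substack{dk=r\\(d,k)=1}}\frac{\mu^2(k)}{\phi(k)}V(d,\beta).
\end{equation}

\smallskip\noindent\emph{Step 1: Farey fractions.} Let $P$ be the product of the primes up to a fixed $p_0$. By \eqref{eq:TV},
\[
\sum_{\substack{rk=q,\ k\mid P\\(r,k)=1}}\frac{\mu(k)}{\phi(k)}T(r,0)=\sum_{\substack{dj=q\\(j,dP)=1}}\frac{\mu^2(j)}{\phi(j)}V(d,0)\ge V(q,0).
\]
Multiplying by $W(q/Q)/q$ and summing, we obtain
\begin{equation}\label{eq:farey}
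\mathcal W\,\E\Big|\sum_pa_p\chi(p)\Big|^2\le\sum_rc(r)T(r,0),\qquad c(r):=\sum_{\substack{k\mid P\\(k,r)=1}}\frac{\mu(k)}{\phi(k)}\frac{W(kr/Q)}{kr}.
\end{equation}
The same identities hold with $E(\theta)$ replaced by $e(\theta)$. In that case $T(r,0)=\phi(r)$ and $V(d,0)\le d$, so
\[
\mathcal W':=\sum_rc(r)\phi(r)=\mathcal W\,(1+O(1/p_0)).
\]
In the rest of the proof, constants may depend on $p_0$ and $\alpha$. Thus $c(r)\ll1/Q$, and $c(r)=0$ unless $Q\ll r\le2Q$. Take an even real Schwartz function $\mathcal K$ with $\widehat{\mathcal K}=1$ on $[-B,B]$. The right-hand side of \eqref{eq:farey} equals $\int_0^1|E|^2f$, where
\[
f(\theta):=\sum_rc(r)\sum_{u\in\Z,\ (u,r)=1}X\mathcal K\big(X(\theta-u/r)\big),\qquad\int_0^1f=\mathcal W' .
\]
The fractions $u/r$ are $(2Q)^{-2}$-separated and $X\le Q^2$, so $f\ll Q$.

\smallskip\noindent\emph{Step 2: the size of $f$.} Put $R=X/Q$, $H=(\log Q)^2$, and
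\[
N(\theta):=\min_{(r,u)\in\Z^2\setminus\{0\}}\max\{|r|/R,\ Q|r\theta-u|\}.
\]
We claim that, uniformly in $\theta$,
\begin{equation}\label{eq:f}
f(\theta)=o(Q)\quad\text{if }N(\theta)<1/H,\qquad f(\theta)=\mathcal W'+o(Q)\quad\text{if }N(\theta)>H .
\end{equation}
In the first case, $|\theta-u_0/r_0|<1/(Hr_0Q)$ with $1\le r_0<R/H$. Every fraction occurring in $f$ is at distance at least $1/(2Qr_0)$ from $u_0/r_0$, and hence at distance $\gg H/X$ from $\theta$. The claim follows from the decay of $\mathcal K$.

In the second case, consider the lattice $\Gamma$ of points $v_{r,u}=(r/Q,\,R(r\theta-u))$. Its covolume is $D=R/Q$, and its minimum in the sup norm is $DN(\theta)$. Its dual is a rotation of $D^{-1}\Gamma$ by a right angle, with minimum $N(\theta)>H$. We have
\[
\frac{f(\theta)}Q=\sum_{k\mid P}\frac{\mu(k)}{\phi(k)}\,D\!\!\sum_{(r,uk)=1}\!\!\Psi_k(v_{r,u}),\qquad\Psi_k(\xi,\xi'):=\frac{W(k\xi)}{k\xi}\mathcal K(\xi'/\xi).
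\]
Impose the condition $(r,uk)=1$ only at the primes up to a fixed $p_1\ge p_0$. It is then a congruence condition, and Poisson summation shows that the sum tends, uniformly in $\theta$, to a limit independent of $\theta$.

A plane lattice with covolume $D'$ and minimum $m$ has $\ll t^2/D'+t/m$ non-zero points of norm at most $t$. So the pairs $(r,u)$ with a common prime factor $p>p_1$ contribute
\[
\ll\sum_{p_1<p\le2Q}\Big(\frac1{p^2}+\frac1{pH}\Big)\ll\frac1{p_1}+o(1).
\]
Thus $f/Q$ is constant up to $o(1)$ on the set $N>H$. The complement of this set in $[0,1]$ has measure $\ll H^2R/Q=o(1)$. Since $\int_0^1f=\mathcal W'$ and $f\ll Q$, this proves \eqref{eq:f}.

\smallskip\noindent\emph{Step 3: the mass of $|E|^2$.} Let $Z=(Q/R)^{1/4}$ and $\beta^*=\max\{1/R,Q|\beta|\}$. The arcs $\{u/r+\beta:r\beta^*\le HZ\}$ around reduced fractions are disjoint, because $2H^2Z^2R<Q$. They make up the set $N\le HZ$, and $N=r\beta^*$ on them. By \eqref{eq:TV}, for any interval $\mathcal J\subset(0,HZ]$,
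\[
\int_{N(\theta)\in\mathcal J}|E|^2=\sum_d\int V(d,\beta)\sum_{\substack{(k,d)=1\\kd\beta^*\in\mathcal J}}\frac{\mu^2(k)}{\phi(k)}\d\beta .
\]
For $\mathcal J=[1/H,H]$, the inner sum is $\ll\log H$, and it vanishes unless $d\beta^*\le H$. For $\mathcal J=(0,HZ]$ and $d\beta^*\le H$, it is at least $\frac{\phi(d)}d\log Z\gg\log Q/\log\log Q$. Comparing the two gives
\[
\int_{1/H\le N\le H}|E|^2\ll\frac{(\log\log Q)^2}{\log Q}\sum_pa_p^2=o(U).
\]

For $\mathcal J=(0,1/H)$, keep only $d=1$ and $|\beta|\le t/X$, with $t$ fixed. The inner sum is at least $(1+o(1))\log R$. By the prime number theorem, $X^{-1/2}E(\xi/X)\to\int\Phi(x)x^{-1/2}e(\xi x)\d x$ uniformly for $|\xi|\le t$. Letting $t\to\infty$ and using Plancherel's theorem, we get $\int_{N<1/H}|E|^2\ge(\alpha-1-o(1))U$. The total mass is $(\alpha+o(1))U$, so $\int_{N>H}|E|^2\le(1+o(1))U$.

With \eqref{eq:f}, these estimates give $\int_0^1|E|^2f\le\mathcal W'U+o(QU)$. Letting $p_0\to\infty$ proves \eqref{eq:goal}.
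\end{proof}

\section{Zeros off the critical line}\label{sec:zeros}

\subsection{A mollifier}
We first need a local form of Selberg's zero-density argument \cite{Se}. With the Barban--Vehov weights $\vartheta_d=\mu(d)\min\{1,\,2-4\log d/\log Q\}$, define
\[
G(z):=L(s,\chi)\sum_{d\le Q^{1/2}}\vartheta_d\,\chi(d)d^{-s},\qquad s=\tfrac12-iz/U .
\]

\begin{lemma}\label{lem:M}
There are a constant $c_1>0$ and functions $M=M_\chi:\R\to[1,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $M\ge\log w$, \ $|M(x)-M(x')|\le C\log(1+|x-x'|)$, \ and $\langle w^{-4}e^{c_1M}\rangle\ll1$.
\item[(b)] $|G(z')|\le e^{CM(x)}$ whenever $x\in\R$ and $|z'-x|\le2$.
\item[(c)] Every zero satisfies $|\im\lambda|\le M(\lambda^\circ)$, and at most $CM(x)$ zeros have $|\lambda^\circ-x|\le1$.
\item[(d)] Let $\ell\ge3$. Every zero with $\im\lambda\ge0$ is the center of a circle $\Gamma_\lambda$, of radius at most $\min\{CM(\lambda^\circ)/\ell,\,U\}$, on which $|G|\ge\ell^{-CM(\lambda^\circ)}$.
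\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_n=\sum_{d\mid n,\,d\le Q^{1/2}}\vartheta_d$. Then $b_1=1$, and $b_n=0$ for $1<n\le Q^{1/4}$. Graham's estimate \cite{Gr} gives $\sum_{1<n\le N}b_n^2\ll N/\log Q$, so $\sum_{n\le2Q^2}b_n^2/n\ll1$. Let $\psi_0$ be smooth, equal to $1$ on $[0,1]$, and equal to $0$ on $[2,\infty)$. For $|y|\le26U$ we have
\[
G(z)=\sum_nb_n\chi(n)n^{-s}\psi_0(n/Q^2)+O\big(Q^{-7}w(x)^C\big).
\]
Indeed, write the sum as a Mellin integral and move the contour far to the left. Each unit shift gains $Q^2$ and loses $Q^{3/2}$. By \eqref{eq:LS}, there is $C_1\ge2$ such that
\[
\E|1-G(z)|^2\ll w(x)^{C_1}\max\{e^{-\pi y},e^{-8\pi y}\}\qquad(|y|\le26U).
\]
Define $M$ by
\[
e^{M(x)}:=2+w(x)+\sup_{x'\in\R,\ |y|\le25U}\ \frac{|1-G(x'+iy)|}{\max\{e^{-y},e^{-13y}\}\,(1+|x-x'|)^{C_1}} .
\]
Bounding $|1-G|^2$ by its means over unit discs, and using $2<\pi$ and $8\pi<26$, we get $\E e^{2M(x)}\ll w(x)^{C_1}$. By H\"older's inequality, $\E e^{c_1M(x)}\ll w(x)$ with $c_1=2/C_1$. This gives the last claim in (a). The rest of (a), and (b), follow from the definition. So does the first claim in (c), since $G(\lambda)=0$ and we may assume $\im\lambda\ge0$.

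Let $r=\min\{M(x)+C_1,\,2U\}$ and $z_0=x+ir$. Then $|1-G(z_0)|\le\frac12$, by the definition of $M$ if $r<2U$, and by the Dirichlet series if $r=2U$. Also $\log|G|\le CM(x)$ on $|z-z_0|\le11r$. The zeros with $\im\lambda\ge0$ and $|\lambda^\circ-x|\le1$ have $\im\lambda\le r$, so they lie in $|z-z_0|\le2r$. Jensen's formula completes the proof of (c).

For (d) we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}: if $f$ is holomorphic in $|z|\le2eR$, $f(0)=1$, and $0<\eta<1$, then $\log|f|\ge-(2+\log\frac{3e}{2\eta})\log\max|f|$ in $|z|\le R$, outside discs whose radii add up to at most $4\eta R$. Take $x=\lambda^\circ$, $f(z)=G(z_0+z)/G(z_0)$, $R=2r$, and $\eta=1/(20\ell)$. The diameters of the discs add up to less than $r/\ell$. Hence some circle about $\lambda$, of radius at most $r/\ell$, avoids them.
\end{proof}

\subsection{Tame and wild zeros}
Let $\ell\ge3$. Fix $\psi\in C_c^\infty(b,b+1)$ with $\psi\ge0$ and $\int\psi=1$, and let $\Psi(\alpha)=\int_{-\infty}^\alpha\psi$. Put
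\begin{gather*}
\mathcal D(z):=\int_b^{b+\ell}S(\alpha)\Psi(\alpha)e(\alpha z)\d\alpha,\\
J(x):=1+\int_\R\frac{|\mathcal D(x')|}{1+(x-x')^2}\d x',\qquad Y(x):=M(x)\log\ell+\log J(x).
\end{gather*}
Plancherel's theorem and Young's inequality give
\begin{equation}\label{eq:J}
\langle w^{-4}J^2\rangle\ll1+\ell A(\ell,Q).
\end{equation}
Moreover, since $J(x')\ll J(x)(1+|x-x'|)^2$,
\begin{equation}\label{eq:Y}
Y\ge\max\{M,\log\ell,\log w\},\qquad Y(x')\le Y(x)+C\log\ell\,\log(2+|x-x'|).
\end{equation}

The next lemma is the main step. Each zero is either within about $Y/\ell$ of the real line, or belongs to a set whose total contribution is negligible.

\begin{lemma}\label{lem:tame}
Let $0<\theta\le\frac12$. The zeros of each $L(s,\chi)$ can be divided into two classes, \emph{tame} and \emph{wild}, with the following properties. The implied constants may depend on $\theta$, but not on $\ell$.
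\begin{enumerate}
\item[(a)] If $\lambda$ is tame, then $|\im\lambda|\ll Y(\lambda^\circ)/\ell$.
\item[(b)] If $\lambda$ is wild, then $h(\lambda^\circ)\ll\big(1/\ell+M(\lambda^\circ)/U\big)\,w(\lambda^\circ)^{-2}$.
\item[(c)] If $\omega$ is smooth, real, even, and supported in $|\alpha|\le(1-\theta)\ell$, then for all $x\in\R$,
\[
\sum_{\lambda\ \mathrm{wild}}h(\lambda)\widehat\omega(\lambda-x)\ll\frac{\|\omega\|_1+\|\omega^{(4)}\|_1}{\ell\,w(x)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>U/2$, integration by parts gives
\[
\mathcal R(z):=\int_b^\infty S(\alpha)\Psi(\alpha)e(\alpha z)\d\alpha=\sum_\lambda h(\lambda)\frac{\widehat\psi(\lambda-z)}{2\pi i(\lambda-z)} .
\]
The series continues $\mathcal R$ to the whole plane, with at most simple poles, located at the zeros. Hence
\[
\mathcal B(z):=G(z)\,\big(\mathcal R(z)-\mathcal D(z)\big)\,e(-\ell z)
\]
is entire. By the maximum principle, $|G(z)/(\lambda-z)|\le\max_{|z'-z|\le2}|G(z')|$. So, for fixed $Q$, $\chi$, and $\ell$, the function $\mathcal B$ grows at most polynomially in $0\le y\le2U$. It is bounded for $y\ge2U$, because there $\mathcal R-\mathcal D$ is an integral over $\alpha\ge b+\ell$. It follows that, in the upper half-plane, $\log|\mathcal B|$ is at most the Poisson integral of its boundary values.

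For real $x$ and any $n$, we have $\widehat\psi(\lambda-x)\ll_ne^{2\pi(b+1)|\im\lambda|}(1+|\lambda^\circ-x|)^{-n}$. Lemma \ref{lem:M}(a)--(c) then gives $|G(x)\mathcal R(x)|\le e^{CM(x)}$, so that
\[
\log|\mathcal B(x)|\le CM(x)+\log(1+|\mathcal D(x)|).
\]
The Poisson kernel at $z$ is at most $\max\{y,1/y\}/(1+(x-x')^2)$. By Lemma \ref{lem:M}(a) and the concavity of the logarithm,
\begin{equation}\label{eq:B}
\log|\mathcal B(z)|\le CM(x)+C\log(y+1/y)+\log J(x)\qquad(y>0).
\end{equation}

Let $\tau=\tau(\theta)$ be a large constant, and call $\lambda$ \emph{high} if $\im\lambda>\tau Y(\lambda^\circ)/\ell$. A zero is \emph{wild} if it, or its conjugate, lies inside $\Gamma_\lambda$ for some high $\lambda$. The remaining zeros are tame, and (a) holds.

Let $\lambda$ be high, and write $M$, $Y$, $w$ for the values at $\lambda^\circ$. The radius of $\Gamma_\lambda$ is at most $\frac12\im\lambda$, so on $\Gamma_\lambda$ we have $\tau Y/2\ell\le y\le2M$. There, \eqref{eq:B}, \eqref{eq:Y}, and Lemma \ref{lem:M}(d) give $|\mathcal R-\mathcal D|\le e^{-2\pi\ell y+CY}$, with $C$ independent of $\tau$. If $\tau$ is large enough, we conclude that
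\begin{equation}\label{eq:circle}
|\mathcal R(z)-\mathcal D(z)|\,e^{2\pi(1-\theta)\ell y}\le e^{-10Y}\ll M^{-6}\ell^{-1}w^{-2}\qquad(z\in\Gamma_\lambda).
\end{equation}

The integral of $\mathcal D-\mathcal R$ over $\Gamma_\lambda$ is the sum of $h(\lambda')$ over the zeros inside. By \eqref{eq:circle}, it is $\ll\ell^{-1}w^{-2}$. If $\lambda_1$ is one of these zeros, then each term equals $h(\lambda_1^\circ)+O(Mw^{-2}/U)$, by \eqref{eq:h}. Since $M(\lambda_1^\circ)\asymp M$ and $w(\lambda_1^\circ)\asymp w$, this proves (b).

The boundary of a finite union of our discs consists of arcs of the circles $\Gamma_\lambda$. Apply the residue theorem to such unions, and pass to the limit by absolute convergence. This gives
\[
\Big|\sum_{\lambda\ \mathrm{wild},\ \im\lambda>0}h(\lambda)\widehat\omega(\lambda-x)\Big|\le\sum_{\lambda\ \mathrm{high}}\int_{\Gamma_\lambda}|\mathcal R(z')-\mathcal D(z')|\,|\widehat\omega(z'-x)|\,|\mathrm dz'| .
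\]
Each circle has length $\ll M$, and on it
\[
\widehat\omega(z'-x)\ll\big(\|\omega\|_1+\|\omega^{(4)}\|_1\big)\,e^{2\pi(1-\theta)\ell\im z'}M^4(1+|\lambda^\circ-x|)^{-4}.
\]
Now use \eqref{eq:circle}, Lemma \ref{lem:M}(c), and $w(\lambda^\circ)^{-2}\le w(x)^{-2}(1+|\lambda^\circ-x|)^2$. The zeros with $\im\lambda<0$ give the conjugate sum, and (c) follows.
\end{proof}

\subsection{Passing to the ordinates}
Let $S^\circ(\alpha)=\sum_\lambda h(\lambda^\circ)e(-\alpha\lambda^\circ)$ and $F^\circ=U^{-1}\E|S^\circ|^2$. Then $F^\circ$ is the Fourier transform of the positive measure $\nu=\nu_Q$ defined by
\[
\int g\d\nu=U^{-1}\,\E\sum_{\lambda_1,\lambda_2}h(\lambda_1^\circ)h(\lambda_2^\circ)\,g(\lambda_1^\circ-\lambda_2^\circ).
\]
By Lemma \ref{lem:M} and the Cauchy--Schwarz inequality, uniformly in $t\in\R$,
\begin{equation}\label{eq:nu}
\nu([t,t+1])\ll\langle w^{-4}M^2\rangle\ll1 .
\end{equation}

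\begin{lemma}\label{lem:ord}
Let $(\ell,Q)$ run through a sequence with $\ell,Q\to\infty$ and $\log(2+A(\ell,Q))=o(\ell)$. Then, for each fixed $\Delta>0$,
\begin{equation}\label{eq:close}
U^{-1}\,\E\int_{-\Delta}^\Delta|S(\alpha)-S^\circ(\alpha)|^2\d\alpha\to0 .
\end{equation}
Moreover, for each $\varepsilon>0$ there is $\delta\in(0,1]$, depending only on $\varepsilon$, such that $\nu([-\delta,\delta])\le\mathbf C+\varepsilon+o(1)$.
\end{lemma}

\begin{proof}
Fix a real even $\omega\in C_c^\infty(\R)$ equal to $1$ on $[-\Delta,\Delta]$. Constants may now depend on $\omega$. By Plancherel's theorem, \eqref{eq:close} will follow from $\langle|f|^2\rangle\to0$, where
\[
f(x):=\sum_\lambda\big(h(\lambda)\widehat\omega(\lambda-x)-h(\lambda^\circ)\widehat\omega(\lambda^\circ-x)\big).
\]
Apply Lemma \ref{lem:tame} with $\theta=\frac12$. Parts (b) and (c) handle the wild zeros. By \eqref{eq:h} and \eqref{eq:Y}, for large $\ell$, a tame zero with $|\lambda^\circ-x|=d$ contributes
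\[
\ll\frac{|\im\lambda|\,e^{C|\im\lambda|}}{w(\lambda^\circ)^2(1+d)^{6}}\ll\frac{Y(x)}{\ell}\cdot\frac{e^{CY(x)/\ell}}{w(x)^2(1+d)^3}.
\]
Summing with Lemma \ref{lem:M}(c), we obtain
\[
f\ll\frac M{w^2}\Big(\frac1\ell+\frac MU+\frac Y\ell e^{CY/\ell}\Big).
\]
For each fixed $k>0$, Lemma \ref{lem:M}(a), \eqref{eq:J}, and H\"older's inequality show that $\limsup\langle w^{-4}e^{kY/\ell}\rangle$ is bounded independently of $k$. Thus, for the finite measure $\langle w^{-4}\,\cdot\,\rangle$, the function $Y/\ell$ tends to $0$ in measure and has bounded exponential moments. The moments of $M$ are also bounded, so $\langle|f|^2\rangle\to0$.

Now let $g\in\mathcal A$. By \eqref{eq:close} and Lemma \ref{lem:sieve},
\[
\nu([-\delta,\delta])\min_{[-\delta,\delta]}g\le\int g\d\nu=\int_\R\widehat g\,F^\circ\le\int_{-2}^2\widehat g\,F^\circ\le\rho(g)+o(1).
\]
It remains to choose $g$ nearly optimal in (EP1), and then $\delta$ small.
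\end{proof}

\section{Long averages of $F_\Phi(\alpha)$}\label{sec:long}

\subsection{Finite clusters}
Let $\cZ$ be a multiset of $m$ complex numbers, invariant under conjugation. Put
\[
\mathcal I(\cZ):=\int_0^1\Big|\sum_{\lambda\in\cZ}e(-\alpha\lambda)\Big|^2\d\alpha,\qquad\mathfrak d(\cZ):=\max\{m-\mathcal I(\cZ),\,0\}.
\]
If $m\ge1$, let $y(\cZ)$ be the largest imaginary part of an element of $\cZ$.

\begin{lemma}\label{lem:finite}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] If $|a_\lambda-1|\le\frac12$ for all $\lambda$, then $\int_{1/8}^{1/2}|\sum_{\lambda\in\cZ}a_\lambda e(-\alpha\lambda)|^2\d\alpha\gg_me^{\pi y(\cZ)/2}$.
\item[(b)] We have $\mathfrak d(\cZ)\le|c_0|\,m(m-1)$.
\item[(c)] For $\varepsilon>0$, the set of $\ell>0$ with $\mathfrak d(\ell\cZ)>\varepsilon$ has measure $O_{m,\varepsilon}(1)$ with respect to $\mathrm d\ell/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Tur\'an's second main theorem \cite[Chapter 5, Theorem 2]{Mo2} implies that, if $1=|z_1|\ge\dots\ge|z_m|$, then
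\[
\max_{m<n\le2m}|a_1z_1^n+\dots+a_mz_m^n|\gg_m\min_j|a_1+\dots+a_j| .
\]
Apply this to the numbers $e(-t\lambda)e^{-2\pi ty(\cZ)}$, square, and integrate over $\frac1{8m}\le t\le\frac1{4m}$.

(b) If $\cZ$ is real, the claim follows from
\begin{equation}\label{eq:sinc}
\mathcal I(\cZ)=\sum_{\lambda_1,\lambda_2}\frac{\sin2\pi(\lambda_1-\lambda_2)}{2\pi(\lambda_1-\lambda_2)} .
\end{equation}
If $\cZ=\{x\pm iy\}$, then $\mathcal I\ge4$. If $\cZ=\{x\pm iy,x'\}$, the integrand is $4u^2+4u\cos2\pi\alpha(x-x')+1$, with $u=\cosh2\pi\alpha y$. This increases with $u\ge1$, so $\mathcal I\ge5+4c_0>3$.

For $m\ge4$ we compare rank and trace, an idea taken from \cite{AF}. The operator on $L^2[0,1]$ with kernel $\sum_\lambda e(-(\alpha-\alpha')\lambda)$ is Hermitian, has rank at most $m$, and has trace $m$. Its squared Hilbert--Schmidt norm is therefore at least $m$, and it is at most $2\mathcal I$. Hence $\mathfrak d\le m/2\le|c_0|m(m-1)$.

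(c) By (a), $\mathfrak d(\ell\cZ)=0$ if $\ell y(\cZ)$ exceeds some constant $y_m\ge1$. Let $0<\eta<1$. Suppose that $\ell y(\cZ)\le\eta$, and that none of the numbers $\ell|\lambda_1^\circ-\lambda_2^\circ|$ lies in $[\frac12,\frac1\eta]$. Replacing the points by their real parts and using \eqref{eq:sinc}, we get $\mathfrak d(\ell\cZ)\ll m^2\eta$. The remaining values of $\ell$ have logarithmic measure at most $\log(y_m/\eta)+m^2\log(2/\eta)$. Now take $\eta$ small.
\end{proof}

\subsection{Localization}
Fix $0<\delta\le1$. Let $\cZ_x$ be the multiset of zeros with $\lambda^\circ\in I_x:=[x,x+\delta]$, and let $m_x$ be its size. Since $\langle h^2\rangle=1$, the formula $\mathbf Ef:=\langle h^2f\rangle$ defines a probability measure $\mathbf P$ on the pairs $(\chi,x)$.

If $\lambda\in\cZ_x$, then $h(\lambda)$ and $h(\lambda^\circ)$ both equal $h(x)+O(M(x)w(x)^{-2}/U)$. Interchanging sums and integrals, and using \eqref{eq:count} and Lemma \ref{lem:M}, we find
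\begin{equation}\label{eq:m}
\mathbf Em_x=\delta+O(1/U),\qquad\mathbf Em_x^2\le\delta\,\nu([-\delta,\delta])+O(1/U)\ll1 .
\end{equation}

\begin{lemma}\label{lem:local}
Given $\delta\in(0,1]$ and $\varepsilon>0$, there are $m_0$, $\ell_0$, and $Q_0$ such that, for $\ell\ge\ell_0$ and $Q\ge Q_0$,
\[
A(\ell,Q)\ge1-\frac1\delta\,\mathbf E\big[\mathfrak d(\ell\cZ_x)\,\mathbf 1_{m_x\le m_0}\big]-\varepsilon .
\]
\end{lemma}

\begin{proof}
We may assume that $A(\ell,Q)\le1$. Put $\eta=\delta\varepsilon/4$. Given a large constant $H$, call $(\chi,x)$ \emph{good} if
\[
M(x)\le H,\qquad h(x)\ge1/H,\qquad J(x)\le\ell,
\]
and no $\lambda^\circ$ is within $\ell^{-1/2}$ of an endpoint of $I_x$. The first two conditions fail with probability tending to $0$ as $H\to\infty$, uniformly in $Q$. By \eqref{eq:J} and Lemma \ref{lem:M}(c), the other two fail with probability $O(\ell^{-1/2})$. By \eqref{eq:m} and the Cauchy--Schwarz inequality, we can fix $H$ so that the pairs that are not good contribute at most $\eta$ to $\mathbf Em_x$, for large $\ell$. Good pairs have $m_x\le m_0:=CH$.

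Let $\theta\le\frac1{16}$ be small in terms of $H$ and $\eta$. Take an even function $\omega$, with $0\le\omega\le1$, supported in $\theta\le|\alpha|\le1-\theta$ and equal to $1$ for $2\theta\le|\alpha|\le1-2\theta$. We choose it in the Gevrey class of order $3/2$, so that
\begin{equation}\label{eq:gevrey}
\widehat\omega(z)\ll_\theta e^{2\pi|y|-|z|^{1/2}}.
\end{equation}
Define $u(t):=\sum_\lambda h(\lambda)\,\ell\,\widehat\omega(\ell(\lambda-t))$. For $\ell\ge b/\theta$, Plancherel's theorem gives
\begin{equation}\label{eq:u}
\Big\langle\int_{I_x}|u|^2\Big\rangle=\delta\int_\R\omega(\alpha/\ell)^2F_\Phi(\alpha)\d\alpha\le2\delta\ell A(\ell,Q).
\end{equation}

Fix a good pair, and let $v$ be the part of $u$ coming from $\cZ_x$. We claim that, for large $\ell$ and $Q$,
\begin{equation}\label{eq:uv}
\|u\|_{L^2(I_x)}\ge\|v\|_{L^2(\R)}-O_{H,\theta}(1).
\end{equation}
By Lemma \ref{lem:tame}(c), applied to $\omega(\cdot/\ell)$, the wild zeros contribute $O_\theta(1)$ to $u$. By Lemma \ref{lem:tame}(b), none of them lies in $\cZ_x$.

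Now let $\lambda$ be tame, and suppose that exactly one of $\lambda^\circ$ and $t$ lies in $I_x$. Then $d:=|\lambda^\circ-t|\ge\ell^{-1/2}$. Since the pair is good, \eqref{eq:Y} gives $Y(\lambda^\circ)\ll_H\log\ell\,\log(3+d)$. By Lemma \ref{lem:tame}(a) and \eqref{eq:gevrey},
\[
\ell\,\widehat\omega(\ell(\lambda-t))\ll_\theta\ell\exp\big(C_{H,\theta}\log\ell\,\log(3+d)-\sqrt{\ell d}\,\big)\ll(1+d)^{-2},
\]
where we used $\sqrt{\ell d}\ge\ell^{1/4}\max\{1,\sqrt d\}$. By Lemma \ref{lem:M}(c), it follows that $u-v$ is bounded on $I_x$, and that $v$ has bounded $L^2$ norm outside $I_x$. This proves \eqref{eq:uv}.

Next, with $a_\lambda=h(\lambda)/h(x)=1+O_H(1/U)$, we have
\[
\|v\|_{L^2(\R)}^2=2\ell\,h(x)^2\int_0^1\omega(\alpha)^2\Big|\sum_{\lambda\in\cZ_x}a_\lambda e(-\alpha\ell\lambda)\Big|^2\d\alpha .
\]
If $y(\ell\cZ_x)$ is large in terms of $m_0$, the integral is at least $m_0$, by Lemma \ref{lem:finite}(a). Otherwise the exponentials are bounded in terms of $m_0$, and the integral is $\mathcal I(\ell\cZ_x)+O_H(\theta+1/U)$. In both cases it is at least $m_x-\mathfrak d(\ell\cZ_x)-\eta$. By \eqref{eq:uv}, for large $\ell$,
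\[
\int_{I_x}|u|^2\ge2\ell\,h(x)^2\big(m_x-\mathfrak d(\ell\cZ_x)-2\eta\big).
\]
We average this over the good pairs, and use \eqref{eq:u} and \eqref{eq:m}. The result is
\[
\delta A(\ell,Q)\ge\delta-\mathbf E\big[\mathfrak d(\ell\cZ_x)\mathbf 1_{m_x\le m_0}\big]-3\eta-O(1/U).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The optimal lower bound}
Apply Lemma \ref{lem:local} with $\delta=1$, and let $Q\ge Q_0$. If $\ell\ge\ell_0$ and $A(\ell,Q)<1-3\varepsilon$, then
\[
\mathbf P\big(\mathfrak d(\ell\cZ_x)>\varepsilon,\ m_x\le m_0\big)\ge\varepsilon/m_0 .
\]
Neither $\mathbf P$ nor $\cZ_x$ depends on $\ell$. By Fubini's theorem and Lemma \ref{lem:finite}(c), the integral of the left-hand side against $\mathrm d\ell/\ell$ is $O_{m_0,\varepsilon}(1)$. Hence these values of $\ell$, together with $[1,\ell_0]$, have logarithmic measure bounded independently of $Q$. Since $\varepsilon$ is arbitrary, this proves (i).

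\subsubsection{The lower bound for all lengths}
Consider any sequence with $\ell,Q\to\infty$ and $A(\ell,Q)\le1$. Lemma \ref{lem:ord} applies to it. Given $\varepsilon>0$, take $\delta$ from that lemma. By Lemma \ref{lem:local}, Lemma \ref{lem:finite}(b), and \eqref{eq:m},
\[
A(\ell,Q)\ge1+\frac{c_0}\delta\,\mathbf E[m_x^2-m_x]-\varepsilon\ge1+c_0(\mathbf C+\varepsilon-1)-\varepsilon-o(1).
\]
Thus $\liminf A(\ell,Q)\ge1+c_0(\mathbf C-1)$, and (ii) follows from \eqref{eq:C}.

\subsubsection{The upper bound}
Suppose that the second alternative in (iii) fails. Then, for each $j\ge1$, there is $\ell_j\ge j$ with $\limsup_QA(\ell_j,Q)<e^{\ell_j/j}$. Let $j=j(Q)$ tend to infinity slowly enough. The pairs $(\ell_{j(Q)},Q)$ then satisfy the hypothesis of Lemma \ref{lem:ord}. Its conclusions do not involve $\ell$, so they hold as $Q\to\infty$.

Given $\varepsilon>0$, take $\delta$ from that lemma. Let $\omega\in C_c^\infty(\R)$ satisfy $\omega\ge\mathbf 1_{[0,1]}$ and $\int\omega\le1+\varepsilon$. For fixed $\ell$, Fourier inversion and \eqref{eq:nu} give
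\[
\frac1\ell\int_b^{b+\ell}F^\circ(\alpha)\d\alpha\le\int_\R|\widehat\omega(\ell t)|\d\nu(t)\le(1+\varepsilon)(\mathbf C+\varepsilon)+O_\varepsilon(1/\ell)+o(1).
\]
By \eqref{eq:close} with $\Delta=b+\ell$, the same bound holds for $A(\ell,Q)$. Let $Q\to\infty$, then $\ell\to\infty$, and then $\varepsilon\to0$. With \eqref{eq:C}, this proves (iii). \qed

\subsection{Remarks on the exceptional lengths}
Lemma \ref{lem:local} and the proof of Lemma \ref{lem:finite}(c) identify the only obstacle to removing $\mathcal E_Q$. A large $\ell$ can be exceptional only if a positive proportion of the zeros have another zero at distance $\asymp1/(\ell\log Q)$ in the $s$-plane, with constants depending on $\varepsilon$ and $b$. Lemma \ref{lem:finite}(b) is an equality for two real points at distance $0.715\ldots$. Improving the constant in (ii) by this method therefore requires a better bound for the number of such close pairs.

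\end{document}
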